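# Quantum spiral order in a two-dimensional bosonic Mott insulator with SU(3) spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three-component bosons deep in the Mott phase, with one particle per site of a square lattice and with spin-orbit coupling. Spiral textures have been predicted for this system by treating the SU(3) spins classically. We prove that they are present in the exact quantum ground state of the superexchange Hamiltonian when unlike atoms repel slightly less than like atoms. The order is of long range in the thermodynamic limit. As the anisotropy decreases, the spin correlations approach the classical ones uniformly in the distance and in the system size. The result covers spin-dependent hopping phases, a non-Abelian coupling with a 3×3 texture, and any number $n\ge3$ of components. The proof uses a world-line representation and no reflection positivity.

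## I. Introduction

Strongly repulsive atoms in an optical lattice behave as a magnet, whose spins are their internal states. With three internal states these are SU(3) spins, and spin-orbit coupling tends to wind them into spirals. Graß, Chhajlany, Muschik and Lewenstein [1] derived the corresponding spin models. They solved the open chain with symmetric interactions by a gauge transformation. On the square lattice they replaced the spins by classical vectors, and found spirals by simulated annealing when the ratio $\mu=U_{\rm inter}/U$ of the repulsions is below one.

For $\mu<1$ the classical spiral is not an eigenstate. Whether its order survives quantum fluctuations is a question about a broken continuous symmetry. Without spin-orbit coupling, this order is counterflow superfluidity [2], which has been observed for two components [3]. For three components it is supported by flavor-wave theory, tensor networks and quantum Monte Carlo simulations [4,5]. We know of no proof.

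The standard rigorous tool, reflection positivity [6], fails for quantum ferromagnets [7]. Recent preprints go beyond it in other settings. They establish magnetization of the isotropic SU(2) ferromagnet in $d\ge3$ [8], condensation of dilute hard spheres in $d=3$ [9], and Néel order in the Hubbard model [10], the last starting from a reflection-positive comparison system. None of them treats easy-plane SU(3) magnets.

In this paper we prove spiral long-range order on the square lattice for $\mu$ close to one, with the asymptotically exact amplitude. We average over random paths and bound a second moment. This idea rests on the unpredictable paths of Refs. [11,12]. It was applied to synchronization and classical spins in Refs. [13,14], and to bosons in Ref. [9], which is closest to our method. Those arguments need three spatial dimensions. Here we steer a single world line through space *and imaginary time*, and control it by a local energy inequality valid in all states.

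Section II introduces the model. Section III states and proves the theorem, and Sec. IV applies it to spin-changing hopping. Section V describes the experimental signature. Four lemmas are proved in the appendices.

## II. Spin model for the Mott phase

### A. Easy-plane SU(n) ferromagnet

Let $\Lambda$ be the $L\times L$ torus and $V=L^2$. Each site holds one boson in one of $n$ states, which we call colors. We write $E^{ab}=|a\rangle\langle b|$, and let $P_{xy}$ exchange the sites $x$ and $y$.

In second order in the hopping $t$, a symmetric pair of unlike colors gains the energy $4t^2/U_{\rm inter}$, a like pair gains $4t^2/U$, and an antisymmetric pair gains nothing. In units of $2t^2/U_{\rm inter}$, and up to a constant, the bond Hamiltonian is

$$h_{xy}=1-P_{xy}+\varepsilon\,\delta_{xy},\qquad \delta_{xy}=\sum_aE^{aa}_xE^{aa}_y,\qquad \varepsilon=2(1-\mu).\tag{1}$$

We put $H=\sum_{\langle xy\rangle}h_{xy}-E_0$, where $E_0$ is the lowest energy over all color populations. Thus $H\ge0$.

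### B. Spin-orbit coupling

Let a hop in direction $j=1,2$ rotate the color by a unitary $U_j$. We assume that:

- each $U_j$ is a permutation matrix times a diagonal matrix;
- $U_1$ and $U_2$ commute up to a phase;
- each $U_j^L$ is a multiple of the identity.

By the first assumption $h$ commutes with $U_j\otimes U_j$, and the superexchange Hamiltonian is

$$H_{\rm SOC}=\sum_{x,j}(U_j^\dagger\otimes1)\,h_{x,x+e_j}\,(U_j\otimes1).\tag{2}$$

Set $U(x)=U_1^{x_1}U_2^{x_2}$ and $\mathbf U=\bigotimes_xU(x)$. Since $U(x+e_j)=U_jU(x)$ up to a phase, $H_{\rm SOC}=\mathbf U(H+E_0)\mathbf U^\dagger$. This is the transformation used for the chain in Ref. [1]. We write $\tilde E_x^{ab}=U(x)E^{ab}_xU(x)^\dagger$.

## III. Spiral order of the quantum ground state

### A. Main result

**Theorem.** *Fix $n\ge3$ and $\delta_0>0$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $L\ge1/\varepsilon$, every ground state of $H_{\rm SOC}$ satisfies*

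$$\Big|\langle\tilde E_x^{ab}\tilde E_y^{ba}\rangle-\frac1{n^2}\Big|\le\delta_0,\qquad \Big|\langle\tilde E_x^{aa}\tilde E_y^{bb}\rangle-\frac1{n^2}\Big|\le\delta_0\tag{3}$$

*for all colors $a,b$ and all sites $x\ne y$.*

The threshold does not depend on $L$, so the order persists as $L\to\infty$ at fixed $\varepsilon$. Below, $o(1)$ tends to zero with $\varepsilon$, uniformly in $L\ge1/\varepsilon$, in positions and in states. Constants $C$ depend only on $n$ and on any parameter shown as a subscript.

The Dzyaloshinskii-Moriya model of Ref. [1] has $n=3$, $U_1={\rm diag}(e^{-i\alpha},1,e^{-i\alpha})$ and $U_2=1$. For $\alpha L\in2\pi\mathbb Z$, Eq. (3) gives, in terms of Gell-Mann matrices,

$$\begin{aligned}
\langle\lambda^{(1)}_x\lambda^{(1)}_y+\lambda^{(2)}_x\lambda^{(2)}_y\rangle&=\tfrac49\cos[\alpha(x_1-y_1)]+o(1),\\
\langle\lambda^{(6)}_x\lambda^{(6)}_y+\lambda^{(7)}_x\lambda^{(7)}_y\rangle&=\tfrac49\cos[\alpha(x_1-y_1)]+o(1),\\
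\langle\lambda^{(4)}_x\lambda^{(4)}_y+\lambda^{(5)}_x\lambda^{(5)}_y\rangle&=\tfrac49+o(1).
\end{aligned}\tag{4}$$

The $\lambda^{(3)}$ and $\lambda^{(8)}$ correlations are $o(1)$. Two spirals therefore coexist with one ferromagnetic plane, as in the classical texture.

By Sec. II B it suffices to prove the theorem for $H$. Both $H$ and the observables conserve the populations. By the Perron-Frobenius theorem we may take a normalized ground state $\psi\ge0$ with definite populations, viewed as a function on $\Omega=\{1,\dots,n\}^\Lambda$.

### B. World lines

We use the stirring representation of exchange Hamiltonians [15]. Let each edge exchange the colors at its ends at rate one. Let $W_\sigma(d\omega)$ be the law of the color history $\omega$ started from $\sigma$, multiplied by $\exp\int(E_0-\varepsilon\mathcal N(\omega_t))\,dt$, where $\mathcal N=\sum_e\delta_e$. Then

$$(e^{-tH}\varphi)(\sigma)=\int W_\sigma(d\omega)\,\varphi(\omega_t).$$

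Given $\omega$, a *walker* $\gamma$ is carried along by the exchanges of unlike colors, and crosses each edge with equal colors at rate one. Its law from the site $z$ is $q^\omega_z$. A walker keeps its color, and it is distributed as a tagged particle of the stirring process.

The system with $k$ walkers, independent given $\omega$, has the self-adjoint Hamiltonian

$$H_k=\sum_ek_e+\varepsilon\mathcal N-E_0\qquad\text{on }\ell^2(\Omega\times\Lambda^k).$$

If the colors on $e$ differ, $k_e=1-\hat P_e$, where $\hat P_e$ exchanges the two sites together with all walkers on them. If they agree, $k_e=\sum_i(1-\pi_e^{(i)})$, where $\pi_e^{(i)}$ moves only walker $i$ across $e$. In particular $H_0=H$.

Fix colors $a\ne b$. If $\gamma$ has color $a$ in $\omega$, let $\omega^\gamma$ be the history with $\gamma$ repainted $b$. Stirring does not depend on the color of the tagged particle, so

$$W(d\omega)\,q^{\omega}(d\gamma)\,e^{\Theta(\omega,\gamma)}=W(d\omega^\gamma)\,q^{\omega^\gamma}(d\gamma),\tag{5}$$

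where $\Theta=\varepsilon\int[\mathcal N(\omega_t)-\mathcal N(\omega_t^\gamma)]\,dt$. Over a time $t$ we have $|\Theta|\le4\varepsilon t$.

Two walkers are *in contact* if they occupy the same or adjacent sites. Until contact, they move exactly as two tagged particles. On the event of no contact, Eq. (5) therefore extends to repainting both, with weight $e^{\Theta(\omega,\gamma)+\Theta(\omega,\gamma')}$.

### C. Local estimates

Put $\mathcal L=\log(1/\varepsilon)$, $m=\lceil\varepsilon^{-1/20}\rceil$ and $R=\lceil(m/\varepsilon)^{1/2}\rceil$. Let $\rho_a(Q)$ be the density of color $a$ in $Q$, and let $\Delta_Q=\sum_a(\rho_a(Q)-1/n)^2$. We call $Q$ *balanced* if $\Delta_Q\le1/\mathcal L$.

**Lemma 1.** *For $k\le2$ we have $H_k\ge0$. For squares $Q$ of side at most $R$,*

$$\sum_{e\subset Q}k_e\le2H_k+C\varepsilon^{1/80}.\tag{6}$$

*For rectangles $Q$ with sides in $[r,2r]$, where $r\le\mathcal L^7$,*

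$$\Delta_Q\le C\mathcal L^2(H_k+\varepsilon^{1/80})+Cr^{-2}.\tag{7}$$

Next, divide $\Lambda$ into rectangular *cells* with sides in $[r,2r]$. Let $\Pi$ be the following orthogonal projection on $\ell^2(\Omega\times\Lambda^2)$. It averages each walker over the sites of its own color in its cell, and gives zero if either cell is unbalanced. Write $S(t)=e^{-tH_2}$.

**Lemma 2.** *If $\vartheta\mathcal L^2\le r\le\mathcal L^7$ with $\vartheta>0$ fixed, then $\|(1-\Pi)S(t)\|^2\le Cr^2/t+o(1)$.*

For an integer $\ell\in[\mathcal L^2,\mathcal L^7]$, set $\tau=\ell^2$ and $S=S(\tau)$. Divide $\Lambda$ into $M\times M$ *blocks* with sides $\ell$ or $\ell+1$, and let $d$ be the sup-distance on the torus of blocks. For pairs $I=B\times B'$ of blocks, $d(I,I')$ is the sum of the two distances, and $1_I$ restricts the walkers to $I$. We write $S^X$ for $S$ with a weight $X(\omega,\gamma,\gamma')\ge0$ inserted in the path integral.

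**Lemma 3.** *Let $X$ indicate that $(\gamma,\gamma')$ visits a set $Z\subset\Lambda^2$ by time $\tau$. For each fixed $\kappa>0$ and all $D\ge0$,*

$$\|1_{\{{\rm dist}(\cdot,Z)\ge D\ell\}}S^X\|\le C_\kappa e^{-\kappa D}.$$

In particular, $\|1_IS1_{I'}\|\le C_\kappa e^{-\kappa d(I,I')}$ for every fixed $\kappa$.

Three weights will be needed:

- $X_{\rm con}$ indicates contact by time $\tau$.
- $X_{\rm gh}$ is the probability, given $\omega$ and $\gamma'$, that a fresh "ghost" walker started at $\gamma_0$ makes contact with $\gamma'$.
- $X_{\rm fail}$ indicates that $q^\omega_{\gamma_0}(\text{end in }Y)<p_0$. Here $Y$ is a prescribed block within distance 2 of the block of $\gamma_0$.

We denote the corresponding operators by $S^{\rm con}$, $S^{\rm gh}$ and $S^{\rm fail}$.

**Lemma 4.** *There is a constant $p_0>0$ such that each of these weights satisfies $\max_{I,I'}\|1_IS^X1_{I'}\|=o(1)$.*

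From now on $\ell=\lceil\mathcal L^2\rceil$, unless stated otherwise.

### D. Steering a world line

A *guide* is a random sequence of blocks $\Gamma_0,\dots,\Gamma_N$, with $N=2M$ and a prescribed $\Gamma_0$. We use a version of the construction of Ref. [12]. Let $\mathbf y$ and $\mathbf y_{i,p}$, for $i,p\ge0$, be independent and uniform in $[0,1]^2$. Starting at $\Gamma_0$, move in step $j$ by

$$\tfrac12\mathbf y+\tfrac1{16}\sum_{i\ge0}2^{-i/4}\,\mathbf y_{i,\lfloor j/2^i\rfloor},$$

and take integer parts of the positions modulo $M$. Then $d(\Gamma_j,\Gamma_{j+1})\le1$, and $\Gamma_N$ is uniformly distributed.

Condition on all variables used before step $j$. The next $p$ steps contain a full dyadic interval of length $2^i>p/4$. Its variable is fresh, and it contributes a displacement uniform in a square of side $2^{3i/4}/16$. Hence $\Gamma_{j+p}$ equals any given block with conditional probability at most $Cp^{-3/2}$.

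For two independent guides put $\xi_j=e^{-\kappa d(\Gamma_j,\Gamma'_j)}$, with $\kappa\ge1$. Given $\Gamma'$ and the past of $\Gamma$, every tail sum $\sum_{i\ge j}\xi_i$ has conditional mean at most $C$. Ordering the indices gives $\mathbb E(\sum_j\xi_j)^p\le p!\,C^p$, which is Khas'minskii's argument. Thus

$$\mathbb E\exp\Big(\beta\sum_j\xi_j\Big)\le(1-C\beta)^{-1}\qquad(0\le\beta<1/C).\tag{8}$$

In step $j$, which lasts a time $\tau$, a walker starting in block $B$ has a *target* $Y$. It is obtained by moving $\min\{2,d(B,\Gamma_{j+1})\}$ blocks along a shortest path towards $\Gamma_{j+1}$. Therefore

$$d(Y,\Gamma_{j+1})\le\max\{0,\,d(B,\Gamma_j)-1\}.\tag{9}$$

For a constant $\eta\in(0,1)$, to be chosen, define

$$s(\omega,\gamma)=\frac{\eta+1_Y(\gamma_\tau)}{\eta+p},\qquad p=q^\omega_{\gamma_0}(\text{end in }Y).$$

This weight favors the target, and its $q^\omega$-average is exactly one for every $\omega$.

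Let $F_z=E^{ab}_z\psi$. This function vanishes unless $\sigma_z=a$, and then equals $\psi$ with the site $z$ repainted $b$. Insert $s$ in $\psi=e^{-\tau H}\psi$ and use Eq. (5). For $\sigma_z=a$ we obtain

$$F_z(\sigma)=\int W_\sigma(d\omega)\,q_z^\omega(d\gamma)\;e^{\Theta(\omega,\gamma)}\,s(\omega^\gamma,\gamma)\,F_{\gamma_\tau}(\omega_\tau).\tag{10}$$

Fix a block $B=\Gamma_0$ and put $F_B=|B|^{-1}\sum_{z\in B}F_z$. We iterate Eq. (10) for the $N$ guided steps, add one final step of duration $\ell^6$ with $s=1$, and average over the guide.

Let $N_b$ be the population of color $b$ in $\psi$. By Eq. (7), $N_b=(1/n+o(1))V$. With the convention $0/0=0$, define

$$\chi^2=\frac1{N_b}\sum_zF_z^2,\qquad G(\sigma,z,z')=\frac{F_z(\sigma)F_{z'}(\sigma)}{\chi(\sigma)},\qquad\Psi=e^{-(N\tau+\ell^6)H}\chi.$$

Then $\|\chi\|=1$, $\|G\|=N_b$ and $\|\Psi\|\le1$. The vector $\Psi$ does not depend on $B$. The Cauchy-Schwarz inequality in $\omega$, with weight $\chi$ at the final time, gives

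$$\frac{F_B(\sigma)^2}{\Psi(\sigma)}\le\frac1{|B|^2}\sum_{z,z'\in B:\ \sigma_z=\sigma_{z'}=a}\mathbb E\,(\mathcal T_0\cdots\mathcal T_{N-1}\mathcal T_*G)(\sigma,z,z').\tag{11}$$

Here $\mathcal T_j$ propagates two walkers of color $a$, each carrying its own weight from Eq. (10). They follow independent guides $\Gamma$ and $\Gamma'$, over which $\mathbb E$ averages. The operator $\mathcal T_*$ is the final step.

### E. The second moment

Repaint the sites $z,z'$ from $a$ to $b$. This identifies the state space of $\mathcal T_j$ with $\Xi=\{(\sigma,z,z'):\sigma_z=\sigma_{z'}=b\}$ and preserves norms. We work on $\Xi$ throughout this subsection. Inequalities between path operators are entrywise.

Paths with contact contribute at most $C_\eta\bar S^{\rm con}$ to $\mathcal T_j$. The bar denotes the operator for walkers of color $a$, transported to $\Xi$.

Without contact, the two-walker form of Eq. (5) absorbs both factors $e^\Theta$. The steering weight of $\gamma$ is still computed in the history where only $\gamma$ has been repainted. Repainting $\gamma'$ as well affects a ghost only after contact with $\gamma'$, so it changes $p$ by at most $X_{\rm gh}$. Consequently

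$$\mathcal T_j\le S^{ss'}+C_\eta\big(S^{\rm gh}+S^{{\rm gh}\prime}+\bar S^{\rm con}\big),\tag{12}$$

where $ss'=s(\omega,\gamma)s(\omega,\gamma')$ and a prime exchanges the two walkers.

Let $J_j=\Gamma_j\times\Gamma_j'$. For functions $v$ on $\Xi$ define

$$\|v\|_j=\ell^{-2}\max_Ie^{-\kappa d(I,J_j)}\|1_Iv\|.$$

For functions $u$ of $\sigma$ alone, $\|u\|$ is the norm in $\ell^2(\Omega)$.

**Proposition.** *There are constants $\kappa,\eta,C_1$ and a number $\beta=o(1)$ with the following property. If $u=u(\sigma)\ge0$ and $v\ge0$, then $\mathcal T_j(u+v)\le u^-+v^-$, where $u^-=u^-(\sigma)\ge0$, $v^-\ge0$ and*

$$\|u^-\|\le\|u\|+C_1\|v\|_{j+1},\qquad\|v^-\|_j\le\tfrac12\|v\|_{j+1}+\beta\,\xi_j\|u\|.\tag{13}$$

*Proof.* We first treat $u$. Both steering weights average to one, so $S^{ss'}u=e^{-\tau H}u$, which we put into $u^-$. Moreover $S^{\rm gh}u=S^{{\rm gh}\prime}u=S^{\rm con}u$, because $u$ does not depend on the walkers.

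Take the geometric mean of Lemma 4 and of Lemma 3, applied once with $Z=I'$ and once with the contact set. For $I=B\times B'$ this gives

$$\|1_IS^{\rm con}1_{I'}\|\le o(1)\,e^{-\kappa d(B,B')-\kappa d(I,I')},$$

and the same for $\bar S^{\rm con}$. We sum over $I'$, using $\|1_{I'}u\|\le C\ell^2\|u\|$. Since $d(I,J_j)+d(B,B')\ge d(\Gamma_j,\Gamma_j')$, the result is the last term of Eq. (13).

We now treat $v$. With $Y\times Y'$ the pair of targets,

$$ss'\le p_0^{-2}\big(1_{Y\times Y'}(\gamma_\tau,\gamma_\tau')+3\eta\big)+C_\eta(X_{\rm fail}+X'_{\rm fail}).$$

An operator $O$ with $\|1_IO1_{I'}\|\le c\,e^{-2\kappa d(I,I')}$ satisfies $\|Ov\|_j\le C_\kappa c\|v\|_{j+1}$. By Lemmas 3 and 4, the contact, ghost and failure terms thus contribute $o(1)\|v\|_{j+1}$. The term $3\eta$ contributes at most $C_\kappa\eta\|v\|_{j+1}$.

Starting pairs $I$ with $Y\times Y'\ne J_{j+1}$ contribute at most $p_0^{-2}e^{-\kappa}\|v\|_{j+1}$, by Eq. (9) and $\|S\|\le1$.

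The remaining pairs contribute at most $p_0^{-2}Sf$, where $f=1_{J_{j+1}}v$ has norm at most $\ell^2\|v\|_{j+1}$. Use cells of scale $r=\lceil\vartheta\ell\rceil$ and write

$$Sf\le\max_{z,z'}\Pi Sf+|(1-\Pi)Sf|.$$

The first term depends only on $\sigma$. Since $\Pi$ averages over at least $r^4/C$ points, its norm is at most $Cr^{-2}\|f\|\le C\vartheta^{-2}\|v\|_{j+1}$. It goes into $u^-$. By Lemma 2, the second term contributes at most $(C\vartheta+o(1))\|v\|_{j+1}$ to $\|v^-\|_j$.

Choose $\kappa$ large, then $\eta$ and $\vartheta$ small, and finally $\varepsilon$ small. The coefficients of $\|v\|_{j+1}$ in $\|v^-\|_j$ then sum to at most $1/2$. ∎

To start the iteration, we show that $\mathcal T_*G\le u_N+v_N$ with

$$\mathbb E\|u_N\|^2\le1+o(1),\qquad\mathbb E\|v_N\|_N^2=o(1).\tag{14}$$

Use cells made of $\ell$ or $\ell+1$ blocks per side, so that $r=\ell^2$. As in Eq. (12), $\mathcal T_*\le S(\ell^6)+2\bar S^{\rm con}$, where the contact operator now refers to the block scale $\ell^3$. Its norm is $o(1)$ by Lemmas 3 and 4 and the Schur test. With Lemma 2, this gives

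$$\mathcal T_*G\le\Pi S(\ell^6)G+v_*,\qquad v_*\ge0,\quad\|v_*\|=o(V).$$

On a pair of cells $\mathcal C\subset\Lambda^2$, the first term is a function $u_{\mathcal C}(\sigma)$. Balanced cells contain $(1+o(1))|\mathcal C|/n^2$ pairs of color $b$. So $\|G\|=N_b$ implies

$$\sum_{\mathcal C}\frac{|\mathcal C|}{V^2}\|u_{\mathcal C}\|^2\le1+o(1).$$

Let $u_N=u_{\mathcal C}$ for the pair $\mathcal C$ that contains $J_N$. Since $J_N$ is uniform, the first bound of Eq. (14) follows.

Let $v_N$ be $v_*$ plus the part of $\Pi S(\ell^6)G$ outside this $\mathcal C$. Bound the maximum in $\|v_N\|_N^2$ by a sum. The contribution of $v_*$ has mean at most $C\|v_*\|^2/V^2=o(1)$. For the other part, a pair of cells contains of order $\ell^4$ block pairs, whereas $\sum_{I\subset\mathcal C,\,J\not\subset\mathcal C}e^{-2\kappa d(I,J)}\le C\ell^3$. Its mean is therefore $O(1/\ell)$. This proves Eq. (14).

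Now apply the proposition for $j=N-1,\dots,0$. The quantity $Z_j=\|u_j\|+2C_1\|v_j\|_j$ obeys $Z_j\le(1+2C_1\beta\xi_j)Z_{j+1}$. Also $\|v_0\|_0\le\|v_N\|_N+2\beta\max_jZ_j$. Equations (8) and (14) and the Cauchy-Schwarz inequality give

$$\mathcal T_0\cdots\mathcal T_{N-1}\mathcal T_*G\le u_0+v_0,\qquad\mathbb E\|u_0\|\le1+o(1),\qquad\mathbb E\|v_0\|_0=o(1).\tag{15}$$

### F. Proof of the theorem

Let $\mathcal G$ be the set of configurations in which $B$ is balanced. Insert Eq. (15) in Eq. (11) and take the norm on $\mathcal G$.

The term $v_0$ contributes $o(1)$. In the term $u_0$, each $\sigma\in\mathcal G$ admits $(n^{-2}+o(1))|B|^2$ pairs $(z,z')$, and each repainted configuration arises from at most $(n^{-2}+o(1))|B|^2$ pairs. By Cauchy-Schwarz this term contributes at most $n^{-2}+o(1)$. With $\hat F_B=n1_{\mathcal G}F_B$ we conclude that

$$\|\hat F_B^2/\Psi\|\le1+o(1).\tag{16}$$

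Lemma 1, applied to $\psi$, shows that $B$ is balanced with probability $1-o(1)$. It also gives

$$\|(1-P_{xx'})\psi\|\le C\ell\,\varepsilon^{1/160}=o(1)\qquad(x,x'\in B).\tag{17}$$

For $x\ne x'$ we have $E^{ba}_xE^{ab}_{x'}=E^{bb}_xE^{aa}_{x'}P_{xx'}$. Hence

$$\|F_B\|^2=\langle\rho_a(B)\rho_b(B)\rangle+o(1)=n^{-2}+o(1).$$

Repainting one site changes the densities by at most $1/|B|$, so Eq. (7) and Chebyshev's inequality also give $\|(1-1_{\mathcal G})F_B\|=o(1)$. Thus $\|\hat F_B\|=1+o(1)$.

Hölder's inequality reads $\|\hat F_B\|^3\le\langle\hat F_B,\Psi\rangle\,\|\hat F_B^2/\Psi\|$. With Eq. (16) it yields $\langle\hat F_B,\Psi\rangle\ge1-o(1)$. Since $\|\Psi\|\le1$,

$$\|nF_B-\Psi\|=o(1)\qquad\text{for every block }B.$$

All blocks are close to the *same* vector. Therefore $\langle F_B,F_{B'}\rangle=n^{-2}+o(1)$, however distant $B$ and $B'$ are.

By Eq. (17), a correlation between $x\in B$ and $y\in B'$, with $x\ne y$, differs by $o(1)$ from its average over the two blocks. This proves the first bound in Eq. (3) for $a\ne b$. The same averaging reduces $\langle E^{aa}_xE^{bb}_y\rangle$, for any $a$ and $b$, to $\langle\rho_a(B)\rho_b(B')\rangle+o(1)=n^{-2}+o(1)$. ∎

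### G. Spontaneous spiral magnetization

The theorem also gives states that break the symmetry. The vector $\psi$ is translation invariant, so a limit $L\to\infty$ is a translation-invariant ground state on $\mathbb Z^2$. Its ergodic components are again ground states, since they minimize the energy density [16].

Let $\varrho$ be the one-site density matrix of a component. The mean of $|\varrho_{ab}|^2$ over components is the spatial average of the corresponding two-point function, namely $n^{-2}+o(1)$. Hence the nonnegative quantity $1-{\rm tr}\,\varrho^2+\sum_a(\varrho_{aa}-1/n)^2$ has mean $o(1)$.

Some component therefore has $\varrho$ within $o(1)$ of a pure state $|\phi\rangle=n^{-1/2}\sum_ae^{i\phi_a}|a\rangle$. By symmetry the phases $\phi_a$ can be prescribed freely. On $\mathbb Z^2$ the transformation $\mathbf U$ needs no periodicity condition.

**Corollary.** *For any choice of the phases, $H_{\rm SOC}$ has a ground state on $\mathbb Z^2$ whose density matrix at every site $x$ is within $o(1)$ of the pure state $U(x)|\phi\rangle$. This includes spirals with any real $\alpha$.*

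## IV. Off-diagonal spin-orbit coupling

Reference [1] also considers the non-Abelian gauge field of Barnett, Boyd and Galitski [17]. With $\zeta=e^{2\pi i/3}$, its hopping matrices are

$$U_1=\begin{pmatrix}0&1&0\\0&0&-1\\-1&0&0\end{pmatrix},\qquad U_2={\rm diag}(\zeta^{-1},1,\zeta).$$

They satisfy $U_1^3=U_2^3=1$ and $U_1U_2=\zeta U_2U_1$. The assumptions of Sec. II B thus hold when $L$ is a multiple of three.

Since $U(x)$ has period three in both directions, the theorem and the corollary establish the 3×3 texture as long-range order of the quantum model for $\mu$ slightly below one. Reference [1] found this unit cell classically at $\mu=1$. At that point $H_{\rm SOC}$ is unitarily equivalent to the isotropic ferromagnet, and the product states $\bigotimes_xU(x)|\phi\rangle$ are exact ground states. In particular, this coupling alone does not lift the ferromagnetic degeneracy on such tori, contrary to a remark in Ref. [1].

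## V. Experimental signature

The relevant regime is a Mott insulator with nearly state-independent repulsion, on the miscible side. For spin-dependent hopping phases, Eq. (3) gives

$$\frac1{V^2}\sum_{x,y}e^{-i\alpha(x_1-y_1)}\langle E^{+0}_xE^{0+}_y\rangle=\frac19+o(1).$$

The magnetic structure factor thus has a Bragg peak at wave vector $(\alpha,0)$, of almost classical weight. This is a statement about zero temperature. At positive temperature the Mermin-Wagner theorem excludes such order in an infinite plane.

## VI. Summary and outlook

We have shown that the spiral textures of the SU(3) spin-orbit coupled Mott insulator survive quantum fluctuations in two dimensions, and that their classical amplitude becomes exact as $\mu\to1^-$. For $U_1=U_2=1$, the theorem proves ground-state counterflow condensation of every pair of components.

The result concerns the superexchange Hamiltonian. The threshold $\varepsilon_0$ is not explicit, and we do not claim that it reaches the value $\mu=0.75$ simulated in Ref. [1]. Tori incommensurate with the spiral, and the frustrated triangular lattice proposed there, lead to complex world-line weights and are not covered.

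## Appendix A: Proof of Lemma 1

For $f$ on $\Omega\times\Lambda^k$ put $\varphi(\sigma)=\|f(\sigma,\cdot)\|$. By Cauchy-Schwarz, $\langle f,k_ef\rangle\ge\langle\varphi,(1-P_e)\varphi\rangle$ on every edge, while all diagonal terms agree. It therefore suffices to treat $k=0$ and a unit vector $\varphi\ge0$.

Let $\nu=\varphi^2$, $\mathcal E=\langle\varphi,H\varphi\rangle$ and $D(\nu,\nu')=\|\sqrt\nu-\sqrt{\nu'}\|$. The square of this Hellinger distance is jointly convex and homogeneous of degree one, and it decreases under Markov kernels. With $\nu^e$ the exchanged measure, put

$$K_e=\langle\varphi,(1-P_e)\varphi\rangle=\tfrac12D(\nu,\nu^e)^2,\qquad K(Q)=\sum_{e\subset Q}K_e.$$

Let $Q_e$ be an $m\times m$ square containing $e$, chosen covariantly under translations, and let $\Delta_e=\nu(\Delta_{Q_e})$. Define

$$A=\max_{Q\text{ of side }R}\Big[K(Q)+\varepsilon\sum_{e\subset Q}\Delta_e\Big],$$

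and let $Q_*$ attain the maximum.

### 1. Local symmetrization

Every permutation of $Q_e$ is a product of at most $m^4$ nearest-neighbor exchanges. So $\nu$ is within distance $Cm^4K(Q_e)^{1/2}$ of its symmetrization over $Q_e$. In the symmetrized measure, $\delta_e$ has mean at least $\sum_a\nu(\rho_a(Q_e)^2)-m^{-2}$. Hence

$$\nu(\delta_e)-1/n\ge\Delta_e-m^{-2}-Cm^4K(Q_e)^{1/2}.\tag{A1}$$

### 2. A trial state

Let $\Phi_x$ replace the color at $x$ by a uniformly random one. Apply it independently at each site with probability $w_x=\sin^2\theta_x$, where

$$\theta_x=\tfrac\pi2\big(1-{\rm dist}(x,Q_*)/R\big)_+$$

and the distance is the sup-distance. Call the result $\tilde\nu$.

For $e=\{x,y\}$, let $\nu'$ be $\nu$ after this noise has acted at all other sites. Then

$$\tilde\nu=c_0\nu'+c_x\Phi_x\nu'+c_y\Phi_y\nu'+w_xw_y\Phi_x\Phi_y\nu',$$

with $c_0=(1-w_x)(1-w_y)$, $c_x=w_x(1-w_y)$ and $c_y=w_y(1-w_x)$. It follows that $\tilde\nu(\delta_e)-1/n=c_0(\nu(\delta_e)-1/n)$.

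For the kinetic energy, put $g_e=D(\Phi_x\nu',\Phi_y\nu')$. We have $|\sqrt{c_x}-\sqrt{c_y}|=|\sin(\theta_x-\theta_y)|\le C/R$. The pointwise inequality $(\sqrt p-\sqrt q)^2\le(p-q)^2/(p+q)$ then shows that interchanging $c_x$ and $c_y$ moves $c_x\Phi_x\nu'+c_y\Phi_y\nu'$ by at most $Cg_e/R$.

The measure so obtained is within $\sqrt{c_x+c_y}\,D(\nu,\nu^e)$ of $(c_x\Phi_x\nu'+c_y\Phi_y\nu')^e$, by convexity and monotonicity. The last term of $\tilde\nu$ is invariant under the exchange. Therefore

$$\tilde K_e\le(1-w_xw_y)K_e+Cg_e\sqrt{K_e}/R+Cg_e^2/R^2.$$

Let $\sum'$ run over the $O(R^2)$ edges that touch the support of $w$. On all other edges $\tilde K_e\le K_e$. We have

$$\sum{}'K_e\le CA,\qquad\sum{}'K(Q_e)\le Cm^2A,\qquad\sum{}'\Delta_e\le CA/\varepsilon.$$

Now use $\langle\sqrt{\tilde\nu},H\sqrt{\tilde\nu}\rangle\ge0$, Eq. (A1), and $w=1$ on $Q_*$. With $\bar g^2=R^{-2}\sum'g_e^2$, this gives

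$$A\le\mathcal E+C\varepsilon R^2m^{-2}+C\varepsilon Rm^5\sqrt A+C\bar g\sqrt A+C\bar g^2.\tag{A2}$$

### 3. The cost of the boundary layer

If $w\ge1/m$ throughout $Q_e$, we claim that

$$g_e^2\le C\big(\sqrt{\Delta_e}+m^{-1/2}+m^8K(Q_e)\big).\tag{A3}$$

The last term pays for symmetrizing $\nu$ over $Q_e$. By monotonicity we may then reduce the noise to probability $1/m$ on $Q_e\setminus e$ and zero elsewhere. By convexity we may fix the colors outside $Q_e$ and the populations inside.

Condition on two different values of $\sigma_x$. The two configurations on $Q_e\setminus\{x\}$ can be coupled to differ at one uniformly random site, which is $y$ with probability $O(m^{-2})$. Resample the same set of sites in both. With probability $1-O(1/m)$ this set has at least $m/2$ elements. Shifting the resulting multinomial counts by one unit changes their law by $O(m^{-1/2})$ in total variation.

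Both laws are exchangeable on $Q_e\setminus e$, so they are determined by these counts and $\sigma_y$. They therefore differ by $O(m^{-1/2})$. The law of $\sigma_x$ itself is $\rho(Q_e)$, whence

$$\|\Phi_x\nu'-\nu'\|_1\le C\big(\Delta_{Q_e}^{1/2}+m^{-1/2}\big).$$

The same holds at $y$. Since $D^2$ is bounded by the $\ell^1$ distance, Eq. (A3) follows.

The condition $w\ge1/m$ fails for at most $CR^2m^{-1/2}$ of the edges in $\sum'$, and $g_e^2\le2$ always. Using $m\le\varepsilon R^2\le Cm$, we find $\bar g^2\le Cm^{-1/2}(1+A)$. Equation (A2) becomes $A\le\mathcal E+Cm^{-1/4}(1+A)$. Thus $A\le2\mathcal E+C\varepsilon^{1/80}$, which proves Eq. (6).

### 4. Densities on small scales

Consider disjoint adjacent translates $Q$ and $Q+h$, with sides of order $s$, inside a square of side $R$. Put $z_x=E^{aa}_x-E^{aa}_{x+h}$ and $Z=\sum_{x\in Q}z_x$. Exchanging $x$ and $x+h$ reverses $z_x$ and preserves $Z-z_x$. Hence

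$$\|Z\varphi\|^2\le|Q|+(\|Z\varphi\|+1)\sum_{x\in Q}\|(1-P_{x,x+h})\varphi\|.$$

Decompose each exchange along a lattice path. Each edge is used $O(s)$ times, so the sum is at most $Cs^2\sqrt A$. Consequently

$$\|(\rho_a(Q)-\rho_a(Q+h))\varphi\|\le C(s^{-1}+\sqrt A).$$

Starting from the rectangle in Eq. (7), double both sides $O(\mathcal L)$ times, until they lie in $[R/4,R]$. The total change of the density has norm at most $C(r^{-1}+\mathcal L\sqrt A)$. The final density is within $O(m/R)$ of an average of the $\rho_a(Q_e)$. Its mean squared deviation from $1/n$ is thus at most $C(A/m+m^2/R^2)$. This proves Eq. (7). ∎

## Appendix B: Estimates for the walkers

### 1. Proof of Lemma 2

The projection $\Pi$ is a product of two commuting projections $\Pi_1$ and $\Pi_2$, one for each walker. It suffices to prove $1-\Pi_1\le Cr^2H_2+o(1)$. We have

$$\langle f,(1-\Pi_1)f\rangle\le\|1_{\rm unb}f\|^2+C\mathcal J(f),\qquad\mathcal J(f)=r^{-2}\sum[f(\sigma,z,z')-f(\sigma,y,z')]^2.$$

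Here $1_{\rm unb}$ indicates that the cell of $z$ is unbalanced. The sum runs over $\sigma$, $z'$ and all equally colored $z,y$ in a common cell.

We use the standard IMS localization. If $\sum_i\chi_i(z)^2=1$ is a smooth partition at scale $s$, then

$$\sum_i\langle\chi_if,H_2\chi_if\rangle\le\langle f,H_2f\rangle+Cs^{-2}\|f\|^2.$$

For $s=r$, each $\chi_i$ meets boundedly many cells. Equation (7) and Chebyshev's inequality give

$$1_{\rm unb}\le C\mathcal L^3(H_2+r^{-2}+\varepsilon^{1/80})\le Cr^2H_2+o(1).$$

For $\mathcal J$ we localize at $s=R/10$, using $\mathcal J(f)\le2\sum_i\mathcal J(\chi_if)+C(r/R)^2\|f\|^2$. To move the first walker from $z$ to $y$, bring the particle at $y$ next to $z$ by exchanges $\hat P_e$. Let the walker jump onto it, and undo the exchanges. This restores the colors and the second walker.

Along horizontal-then-vertical paths the procedure takes $O(r)$ moves, and each edge serves $O(r^3)$ pairs $(z,y)$. The sum of the squared increments of one move is at most $C\langle\chi_if,k_e\chi_if\rangle$. Therefore

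$$\mathcal J(\chi_if)\le Cr^2\sum_{e\subset Q}\langle\chi_if,k_e\chi_if\rangle$$

for a square $Q$ of side $R$. Equation (6) completes the proof, since $r^2\varepsilon^{1/80}=o(1)$. ∎

### 2. Proof of Lemma 3

We use an exponential weight, as in Davies' method [18]. For $f\ge0$, let $f_t$ be the contribution to $S(t)f$ of paths that have visited $Z$. Then $\|f_t\|\le\|f\|$. Outside $Z$, it solves $\partial_tf_t=-H_2f_t$ with zero initial data.

The function $\phi=e^{\kappa\,{\rm dist}(\cdot,Z)/\ell}-1$ vanishes on $Z$. It changes by at most $C_\kappa(1+\phi)/\ell$ in one jump, and the walkers jump at a bounded rate. The IMS identity and $H_2\ge0$ give

$$\frac d{dt}\|\phi f_t\|^2\le\frac{C_\kappa}\tau\big(\|\phi f_t\|^2+\|f\|^2\big).$$

Gronwall's inequality yields $\|(1+\phi)f_\tau\|\le C_\kappa\|f\|$. ∎

### 3. Proof of Lemma 4

*Reduction to averages.* Let $0\le X\le1$. It suffices to show that, uniformly in $I$ and in unit vectors $\varphi,\varphi'\ge0$ on $\Omega$,

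$$\langle\varphi'1_I,S^X\varphi\rangle=o(\ell^4).\tag{B1}$$

Here $\varphi$ and $\varphi'$ are regarded as functions independent of the walkers.

Indeed, for a unit vector $f\ge0$, put $\varphi(\sigma)=\|f(\sigma,\cdot)\|$ and $\mathcal A=\{f>K\ell^{-2}\varphi\}$. For each $\sigma$, the set $\mathcal A$ has at most $\ell^4/K^2$ points. With cells of scale $\vartheta\ell$, Lemma 2 gives

$$\|S1_{\mathcal A}\|=\|1_{\mathcal A}S\|\le C/(K\vartheta^2)+C\vartheta+o(1).$$

Split both vectors of a matrix element of $1_IS^X1_{I'}$ in this way, and use $S^X\le S$. The part outside the exceptional sets is $K^2o(1)$ by Eq. (B1). Now let $\varepsilon\to0$, then $K\to\infty$, then $\vartheta\to0$.

*Two tools.* Put $\varphi_t=e^{-tH}\varphi$ and $\nabla_e\varphi=(P_e-1)\varphi$. For $t\le\tau$, Eq. (6) gives

$$\sum_{e\subset Q}\|\nabla_e\varphi_t\|^2\le C/t\tag{B2}$$

on squares of side at most $R$. For a function $g_t$ of the positions of $k$ walkers, the product rule reads

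$$(\partial_t+H_k)(g_t\varphi_t)=\varphi_t\,(\partial_t-\mathcal D_\sigma)g_t-\sum_e(\nabla_eg_t)(\nabla_e\varphi_t).\tag{B3}$$

In $\nabla_eg_t$, all walkers on $e$ cross it. The operator $\mathcal D_\sigma$ generates the motion of the walkers in the configuration $\sigma$. It is the free lattice Laplacian for one walker, and also for two walkers that are not in contact.

*Contact and ghosts.* The weights $X_{\rm con}$ and $X_{\rm gh}$ give the same value in Eq. (B1). Surround the two blocks of $I$ by squares $Q,Q'$ of side about $\ell\log\ell$. Let $\mathcal O$ be the set of pairs in $Q\times Q'$ that are not in contact.

Let $g_t$ be the probability that two free walks stay in $\mathcal O$ up to time $t$. Then $\sum_I(1-g_\tau)=o(\ell^4)$. Indeed, leaving the squares has probability $o(1)$, and the expected range of the planar difference walk is $o(\tau)$.

Let $S_{\mathcal O}(t)$ be $S(t)$ killed outside $\mathcal O$. On $\mathcal O$ the first term on the right of Eq. (B3) vanishes. Moreover $0\le S_{\mathcal O}(t)(\varphi'1_I)\le e^{-tH}\varphi'$ pointwise. Duhamel's formula therefore gives

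$$\big|\langle\varphi'1_I,\,S_{\mathcal O}(\tau)\varphi-g_\tau\varphi_\tau\rangle\big|\le\int_0^\tau\sum_e\|\nabla_e\varphi_t\|\,\|\nabla_eg_t\|_{\ell^1(\mathcal O)}\,dt.$$

On $\mathcal O$, each $\nabla_eg_t$ has $O(\ell^2\log^2\ell)$ nonzero entries. The spectral theorem for the killed free walk gives

$$\sum_e\|\nabla_eg_t\|_{\ell^2(\mathcal O)}^2\le\frac{C(\ell\log\ell)^4}{1+t}.$$

With Eq. (B2), the integral is $O(\ell^3\log^4\ell)=o(\ell^4)$. Since $S^{\rm con}\varphi\le\varphi_\tau-S_{\mathcal O}(\tau)\varphi$, Eq. (B1) follows.

*Steering failure.* Let $g$ be a tent function of height one on the target, with $0\le g\le1_Y$ and gradient $O(1/\ell)$. Let $g_t$ be its free heat evolution. By the central limit theorem, $g_\tau\ge2p_0$ on the starting block $B$, for an absolute constant $p_0>0$.

The function $g_t$ is an average of translates of $g$. So Eq. (B2) implies

$$\sum_e|\nabla_eg_t|^2\,\|\nabla_e\varphi_t\|^2\le C\ell^{-2}/t.$$

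For one walker, Eq. (B3) and Duhamel's formula show that $r_1=e^{-\tau H_1}(g\varphi)-g_\tau\varphi_\tau$ satisfies $\|r_1\|\le C$.

For two walkers take $g_t\otimes g_t$. The last term of Eq. (B3) has norm at most $Ct^{-1/2}$, because $\|g_t\|\le C\ell$. The first term consists of products of two gradients on a common edge, and has norm at most $C/\ell$. Thus

$$r_2=S\big((g\otimes g)\varphi\big)-(g_\tau\otimes g_\tau)\varphi_\tau=\int_0^\tau S(\tau-t)\,b_t\,dt,\qquad\|b_t\|\le Ct^{-1/2}.$$

We have $\|1_{\{z=z'\}}\Pi\|\le C/r$. By Lemma 2, $\|1_{\{z=z'\}}S(t)\|=o(1)$ whenever $t/\tau$ is bounded below. Hence $\|1_{\{z=z'\}}r_2\|=o(\ell)$.

Write $q^\omega g(z)$ for the mean of $g(\gamma_\tau)$ under $q^\omega_z$. Expanding the square,

$$\begin{aligned}
&\sum_\sigma\varphi'(\sigma)\int W_\sigma(d\omega)\,\varphi(\omega_\tau)\sum_{z\in B}\big[q^\omega g(z)-g_\tau(z)\big]^2\\
&\qquad=\sum_{\sigma,\,z\in B}\varphi'(\sigma)\big[r_2(\sigma,z,z)-2g_\tau(z)\,r_1(\sigma,z)\big]=o(\ell^2).
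\end{aligned}$$

On a failure $q^\omega g(z)<p_0$, so the square is at least $p_0^2$. Summing over the starting point of the second walker gives Eq. (B1). ∎
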